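\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{ADO invariants of fibred links via band generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\'opez Neumann and van der Veen proved that the Akutsu--Deguchi--Ohtsuki (ADO) invariants of a fibred link in $S^3$ attain their genus bound, and that the top coefficient is a root of unity recording the Hopf invariant. We give a short proof. Like the earlier proofs it ends with the Giroux--Goodman theorem, but the quantum algebra reduces to one observation: the $R$-matrix is a diagonal matrix times a polynomial matrix of constant determinant. Applied to braided Seifert surfaces, this gives both the genus bound and the Hopf plumbing formula in a few lines.
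\end{abstract}

\maketitle

\section{Introduction}

Few quantum link invariants are known to say anything about Seifert surfaces. The model is the Alexander polynomial, whose degree bounds the genus from below, and which is monic of the largest possible degree when the link is fibred.
\medskip

The Alexander polynomial is the case $p=2$ of the ADO invariants $N_p(L,x)$ \cite{ADO,Murakami}, which are built from quantum $\mathfrak{sl}_2$ at $q=e^{\pi\sqrt{-1}/p}$. For a link $L\subset S^3$ with $s$ components, L\'opez Neumann and van der Veen \cite{LNV:twisted,LNV:unrolled} established the bound
\begin{equation}\label{eq:genus}
\deg_x N_p(L,x)\leq (2g(L)+s-1)(p-1).
\end{equation}
Here $g(L)$ is the least genus of a connected Seifert surface, and the degree is the highest exponent minus the lowest. They then proved the following theorem \cite[Theorem 1]{LNV:fibred}, of which we give a simpler proof.

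\begin{Theorem}[L\'opez Neumann--van der Veen]\label{thm:main}
Let $p\geq 2$ and let $F$ be the fiber surface of a fibred link $L\subset S^3$ with $s$ components. Then equality holds in \eqref{eq:genus}, and the top coefficient of $N_p(L,x)$ is
$$(-q)^{2g(L)+s-1-2\lambda(\xi_F)},$$
where $\lambda(\xi_F)$ is the Hopf invariant of the plane field determined by $F$.
\end{Theorem}

We know of two earlier proofs. Both find the effect of plumbing a Hopf band on the top coefficient, and then invoke the theorem of Giroux and Goodman \cite{GG}. Both view a Seifert surface as a thickened bottom tangle, and estimate the action of its universal invariant, taken in a small quantum group, on copies of $V\ot V^*$ for a Verma module $V$. The original proof \cite{LNV:fibred} goes on to compute the leading part of the ribbon element. The recent proof \cite{LNV:Murasugi} uses a PBW expansion and the cointegral instead. It also covers arbitrary Murasugi sums and Lie algebras of type ADE, which we do not treat.
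\medskip

We keep the reduction to Hopf plumbing from \cite{LNV:fibred} and replace the rest by an argument with matrices of braids. Put $u=q^2x^{-1}$. After a rescaling of the basis, the $R$-matrix visibly factors as
\begin{equation}\label{eq:factor}
R=(\id\ot T)\,U,\qquad T=\operatorname{diag}(1,u,\dots,u^{p-1}),\qquad U\in GL_{p^2}(\C[u]).
\end{equation}
We use this twice.
\begin{enumerate}
\item Every Seifert surface is described by a word in the band generators of a braid group. In the matrix of a band generator the conjugating copies of $T$ cancel, so this matrix is conjugate to that of a single crossing \emph{over $\C[u]$}. This gives \eqref{eq:genus}.
\item Plumbing a Hopf band adds one strand with two crossings. At $u=0$ both $T$ and $u^{p-1}T^{-1}$ have rank one, so just one state of the new strand contributes to the top coefficient. Invariance under the Markov move determines its contribution.
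\end{enumerate}
No universal invariants, PBW bases, cointegrals or formulas for the ribbon element are needed, and the genus bound is proved rather than assumed. Beyond the construction of $N_p$ and classical facts on fiber surfaces, we quote only Theorems \ref{thm:GG} and \ref{thm:NR}. These are purely topological, and both earlier proofs use them too.
\medskip

The braiding of surfaces and of plumbings is due to Rudolph \cite{Rudolph:I,Rudolph:V}, following Stallings \cite{Stallings}; we include a proof of the case we need. Ito and Wiest \cite{IW,Ito} related band generators to degrees in Lawrence's representations, with the different aim of detecting dual Garside length. For surfaces produced by Seifert's algorithm, extreme coefficients have been read off diagrams before: see \cite{MP} for the HOMFLY polynomial, \cite{OSSS} for the Gukov--Manolescu series and \cite{CHKT} for the Links--Gould invariant. Step (1) is what lets such an argument reach every Seifert surface. The Links--Gould analogue of Theorem \ref{thm:main} is proved in \cite{LNV:LG} (see also \cite{ALNV}), and \cite{CHKT} reports work in progress of Ballinger towards a proof of it by a state model.

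\subsection{Plan of the paper}
Section \ref{sec:surfaces} collects the topology. Section \ref{sec:ADO} defines $N_p$ and derives \eqref{eq:factor}. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section \ref{sec:computations} checks our formulas against values from \cite{LNV:fibred}.

\section{Fibred links and braided surfaces}\label{sec:surfaces}

\subsection{Fibred links}
Links are oriented. A \emph{Seifert surface} is a compact, connected, oriented surface in $S^3$ with nonempty boundary. A link $L$ is \emph{fibred} if its complement fibers over the circle with fibers the interiors of Seifert surfaces of $L$. Such a \emph{fiber surface} $F$ has minimal genus, so its first Betti number is $b_1(F)=2g(L)+s-1$. Reversing all orientations gives a fibred link $-L$ with fiber surface $-F$.

\subsection{Plumbing Hopf bands}
The \emph{Hopf band} $A^{\pm}$ is the unknotted annulus whose boundary components have linking number $\pm1$. Let $\alpha$ be a properly embedded arc in a Seifert surface $F$. Take a ball on the positive side of $F$ that touches $F$ exactly in a neighborhood of $\alpha$. Inside this ball, extend the neighborhood to a copy of $A^\pm$ whose core contains $\alpha$. The surface $F\cup A^{\pm}$ is the result of \emph{plumbing $A^\pm$ along $\alpha$}.

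\begin{theorem}[Giroux--Goodman {\cite[Corollary 3]{GG}}]\label{thm:GG}
Every fiber surface in $S^3$ is joined to the disk by a finite sequence of fiber surfaces in which, of any two consecutive terms, one is obtained from the other by plumbing a Hopf band, up to isotopy.
\end{theorem}

\subsection{The Hopf invariant}
The planes tangent to the fibers of a fibred link extend across the link, in a standard way, to an oriented plane field $\xi_F$ on $S^3$. Its homotopy class differs from that of the plane field of the disk by an element $\lambda(\xi_F)\in\pi_3(S^2)\cong\Z$, the \emph{Hopf invariant}. We take the sign convention of \cite{LNV:fibred}.

\begin{theorem}[Neumann--Rudolph \cite{NR1,NR2}; see also \cite{GG}]\label{thm:NR}
Plumbing $A^+$ to a fiber surface $F$ leaves $\lambda(\xi_F)$ unchanged, and plumbing $A^-$ increases it by one.
\end{theorem}

\subsection{Braided surfaces}
Braids are oriented upwards, $\beta\gamma$ denotes $\beta$ on top of $\gamma$, and in the positive crossing $\sigma_i$ the strand moving to the right is in front. For $1\leq i<j\leq n$, the \emph{band generator} \cite{Rudolph:I,BKL}
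$$a_{ij}=(\sigma_{i+1}\cdots\sigma_{j-1})^{-1}\,\sigma_i\,(\sigma_{i+1}\cdots\sigma_{j-1})\in B_n$$
crosses strands $i$ and $j$ behind the strands between them. In particular $a_{i,i+1}=\sigma_i$. A \emph{band word} $w$ is a word in the letters $a_{ij}^{\pm1}$. We write $|w|$ for its length and $\widehat w$ for its closure.
\medskip

A band word on $n$ strands determines a surface $\Sigma(w)$, which we draw flat, with its negative side facing the reader (Figure \ref{fig:band}). Take thin vertical rectangles $D_1,\dots,D_n$, from left to right. For each letter $a_{ij}^{\pm1}$, at its own height, attach a ribbon that leaves the left edge of $D_j$, runs behind $D_{j-1},\dots,D_i$, and makes a U-turn onto the left edge of $D_i$. The turn is upwards for $a_{ij}$ and downwards for $a_{ij}^{-1}$.

After removing one curl per ribbon, the left edges of the rectangles and the edges of the ribbons form the braid $w$. The right edges lie in front and close it up. Thus $\partial\Sigma(w)=\widehat w$, and if $\Sigma(w)$ is connected then
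\begin{equation}\label{eq:betti}
b_1(\Sigma(w))=|w|-n+1.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[gray!30] (3,0.8) -- (-0.4,0.8) arc (270:90:0.6) -- (0,2.0) -- (0,1.7)
  -- (-0.4,1.7) arc (90:270:0.3) -- (3,1.1) -- cycle;
\draw[thick] (3,0.8) -- (-0.4,0.8) arc (270:90:0.6) -- (0,2.0);
\draw[thick] (3,1.1) -- (-0.4,1.1) arc (270:90:0.3) -- (0,1.7);
\fill[gray!30] (0,0) rectangle (0.4,2.8);
\fill[gray!30] (1.5,0) rectangle (1.9,2.8);
\fill[gray!30] (3,0) rectangle (3.4,2.8);
\draw[thick] (0,2.0) -- (0,2.8) -- (0.4,2.8) -- (0.4,0) -- (0,0) -- (0,1.7);
\draw[thick] (1.5,0) rectangle (1.9,2.8);
\draw[thick] (3,1.1) -- (3,2.8) -- (3.4,2.8) -- (3.4,0) -- (3,0) -- (3,0.8);
\foreach \x in {0,1.5,3} \draw[thick,->] (\x,2.2) -- (\x,2.5);
\node at (0.2,-0.35) {$D_1$};
\node at (1.7,-0.35) {$D_2$};
\node at (3.2,-0.35) {$D_3$};
\begin{scope}[xshift=6cm,rounded corners=5pt]
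\draw[thick,->] (3,0) -- (3,0.6) -- (1.1,1.0) -- (0,1.8) -- (0,2.8);
\draw[white,line width=6pt] (0,0) -- (0,1.0) -- (1.1,1.8) -- (3,2.2) -- (3,2.8);
\draw[thick,->] (0,0) -- (0,1.0) -- (1.1,1.8) -- (3,2.2) -- (3,2.8);
\draw[white,line width=6pt] (1.5,0) -- (1.5,2.8);
\draw[thick,->] (1.5,0) -- (1.5,2.8);
\end{scope}
\end{tikzpicture}
\caption{The surface $\Sigma(a_{13})$ and the braid $a_{13}=\sigma_2^{-1}\sigma_1\sigma_2$.}
\label{fig:band}
\end{figure}

\begin{lemma}[Rudolph \cite{Rudolph:I,Rudolph:V}]\label{lem:braiding}
Let $\alpha$ be a properly embedded arc in a Seifert surface $F$. There are band words $w_1,w_2,w_3$ on some number $n$ of strands such that, up to isotopy, $F=\Sigma(w_1w_2w_3)$ and plumbing $A^{\pm}$ along $\alpha$ gives the surface $\Sigma(w_1\sigma_n^{\pm1}w_2\sigma_n^{\pm1}w_3)$ on $n+1$ strands.
\end{lemma}

\begin{proof}
Unless $F$ is a disk, it contains a non-separating proper arc missing $\alpha$. (Take a parallel copy of $\alpha$ if $\alpha$ does not separate, and otherwise an arc in a side of $\alpha$ that is not a disk.) Cutting repeatedly along such arcs presents $F$ as a disk $D\supset\alpha$ with $1$-handles attached away from $\partial\alpha$.

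Draw $D$ as a vertical rectangle with its negative side facing the reader. Put $\partial\alpha$ and the feet of the handles on its left edge, and the handles to its left. Since $F$ is oriented, each handle has a whole number of full twists. Trade these for curls, so that the handles lie flat. By a planar isotopy, make the handles run along horizontal and vertical segments, rotating each crossing so that the horizontal segment is behind. We may assume that no two segments are collinear and that no horizontal one is level with an end of $\alpha$.

Call the thickened vertical segments $D_1,\dots,D_{n-1}$ from left to right, and put $D_n=D$. Each horizontal segment meets a left edge at its right end. At its left end, let it overshoot the corner and make a U-turn, so that it meets a left edge there too. Finally, stretch all the $D_i$ to the full height of the picture, in front of the horizontal segments. We have isotoped $F$ to a surface $\Sigma(w)$, and the heights of the two ends of $\alpha$ split $w$ as $w_1w_2w_3$.

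Inserting $\sigma_n^{\pm1}$ at these two heights adds a rectangle $D_{n+1}$ and two ribbons that land at the ends of $\alpha$. Together with a neighborhood of $\alpha$ in $D_n$, they form a copy of $\Sigma(\sigma_1^{\pm2})=A^{\pm}$. The new pieces can be pushed behind the plane of $D_n$, which is its positive side, and $F\setminus D_n$ can be pushed in front of that plane. So this is the plumbing along $\alpha$.
\end{proof}

\section{ADO invariants}\label{sec:ADO}

Fix $p\geq2$. Write $q^z=e^{\pi\sqrt{-1}z/p}$ and $[z]=(q^z-q^{-z})/(q-q^{-1})$, and let $[m]!$ and $\qbin{n}{m}$ be the associated factorials and binomial coefficients. Subsections \ref{subs:Verma} and \ref{subs:def} recall the standard construction \cite{Murakami,CGP,GPT}, with the module and braiding conventions of \cite{LNV:fibred}.

\subsection{Verma modules and their braiding}\label{subs:Verma}
The weight modules of unrolled quantum $\mathfrak{sl}_2$ form a ribbon category. For $\nu\in\C\setminus\Z$, the simple module $V_\nu$ of highest weight $\nu$ has a basis $v_0,\dots,v_{p-1}$ with
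$$\mathsf Ev_i=[\nu-i+1]v_{i-1},\qquad \mathsf Fv_i=[i+1]v_{i+1},\qquad \mathsf Hv_i=(\nu-2i)v_i,$$
where $v_{-1}=v_p=0$. With $\tau$ the flip of tensor factors, its braiding is
$$c=\tau\circ q^{\mathsf H\ot \mathsf H/2}\circ\sum_{m=0}^{p-1}\frac{(q-q^{-1})^m}{[m]!}\,q^{m(m-1)/2}\,\mathsf E^m\ot \mathsf F^m.$$
Closing the rightmost strand of a tangle corresponds to the partial trace over the last factor, weighted by $q^{(1-p)\mathsf H}$. Closing one strand of $c^{\pm1}$ gives a curl, which acts by $\vartheta^{\pm1}$, where $\vartheta=q^{\nu^2/2-(p-1)\nu}$.

\subsection{The link invariant}\label{subs:def}
Let $L$ be the closure of a braid $\beta\in B_n$ with exponent sum $e(\beta)$. Let $\beta$ act on $V_\nu^{\ot n}$ through $c$, and close all strands but the first. The result is a scalar. Its product with the framing correction $\vartheta^{-e(\beta)}$ depends only on $L$, and is the \emph{ADO invariant} $N_p(L)$. It equals $1$ on the unknot. We use the variables
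$$t^{1/2}=q^{\nu},\qquad u=t^{-1},\qquad x^{1/2}=q^{\nu+1}.$$
In a ribbon category, reversing orientations amounts to dualizing colors. Since $V_\nu^*\cong V_{2p-2-\nu}$, and $\nu\mapsto 2p-2-\nu$ inverts $x^{1/2}$, we have
\begin{equation}\label{eq:reverse}
N_p(-L,x)=N_p(L,x^{-1}).
\end{equation}

\subsection{A change of basis}
Let $V=\C^p$, with basis $e_0,\dots,e_{p-1}$. We identify $V_\nu^{\ot n}$ with $V^{\ot n}$ by letting $e_i$, in the $k$-th factor, stand for $q^{ki\nu}v_i$.

\begin{lemma}\label{lem:R}
On any two adjacent factors, $q^{-\nu^2/2}c$ acts by $R=(\id\ot T)U$, where $Te_i=u^ie_i$ and
$$U(e_i\ot e_j)=\sum_{m=0}^{\min(i,\,p-1-j)} q^{(i-m)(2j+m)}\qbin{j+m}{m}\prod_{l=1}^m\bigl(1-uq^{2(i-l)}\bigr)\; e_{j+m}\ot e_{i-m}.$$
Both $U$ and $U^{-1}$ have entries in $\C[u]$.
\end{lemma}

\begin{proof}
Substitute $(q-q^{-1})[\nu-i+l]=q^{\nu-i+l}(1-uq^{2(i-l)})$ in the formula for $c$. The coefficient of $v_{j+m}\ot v_{i-m}$ in $q^{-\nu^2/2}c(v_i\ot v_j)$ becomes $q^{-\nu(i+j-m)}$ times the displayed coefficient of $U$. On factors $k$ and $k+1$, the change of basis multiplies it by $q^{\nu(j-i+m)}$, whatever $k$ is. The product of these two powers is $u^{i-m}$, as claimed. The matrix $\tau U$ is triangular with diagonal entries $q^{2ij}$, so $\det U$ is a nonzero constant.
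\end{proof}

From now on $u$ is an indeterminate, and $\rho$ is the representation of $B_n$ in which $\sigma_k$ acts by $R$ on factors $k$ and $k+1$. We split an operator $X$ on $V^{\ot n}\ot V$ into blocks by $X(v\ot e_j)=\sum_iX_{ij}(v)\ot e_i$, and put
$$\cl(X)=\sum_{j=0}^{p-1}q^{-2j}X_{jj}.$$
We have $q^{(1-p)\mathsf H}v_j=t^{-(p-1)/2}q^{-2j}v_j$, and our change of basis is diagonal in each factor. So closing a strand is the operation $t^{-(p-1)/2}\cl$. As $\vartheta=q^{\nu^2/2}t^{-(p-1)/2}$, the definition of $N_p$ now reads
\begin{equation}\label{eq:trace}
N_p(\widehat\beta)\,\id_V=t^{(p-1)(e(\beta)-n+1)/2}\,\cl^{n-1}\bigl(\rho(\beta)\bigr),
\end{equation}
and the values of the two curls give the Markov identities
\begin{equation}\label{eq:Markov}
\cl(R)=\cl(u^{p-1}R^{-1})=\id_V.
\end{equation}

\section{Proof of the main theorem}\label{sec:proof}

For a band word $w$ with $d$ negative letters, set
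$$M(w)=u^{(p-1)d}\rho(w).$$
Then $M(ww')=M(w)M(w')$, and adding an unused last strand replaces $M(w)$ by $M(w)\ot\id$. For a Seifert surface $F$, set
$$P_F=t^{-(p-1)b_1(F)/2}\,N_p(\partial F).$$
The exponent sum of $w$ is $|w|-2d$, so \eqref{eq:betti} and \eqref{eq:trace} give, for connected $\Sigma(w)$ on $n$ strands,
\begin{equation}\label{eq:P}
P_{\Sigma(w)}\,\id_V=\cl^{n-1}\bigl(M(w)\bigr).
\end{equation}
We first show that one may set $u=0$ in this formula, and then find the effect of plumbing on the result. Write $T_k$ for $T$ on the $k$-th factor and $U_k$ for $U$ on factors $k$ and $k+1$, so that $\rho(\sigma_k)=T_{k+1}U_k$.

\subsection{Bounds from band generators}

\begin{proposition}\label{prop:poly}
For every band word $w$, the entries of $M(w)$ lie in $\C[u]$. Hence $P_F\in\C[u]$ for every Seifert surface $F$.
\end{proposition}

\begin{proof}
It suffices to treat one letter. The matrices
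\begin{equation}\label{eq:crossing}
M(\sigma_i)=T_{i+1}U_i,\qquad M(\sigma_i^{-1})=U_i^{-1}\,\bigl(u^{p-1}T_{i+1}^{-1}\bigr)
\end{equation}
are polynomial by Lemma \ref{lem:R}. Operators on disjoint factors commute, so
$$\rho(\sigma_{i+1}\cdots\sigma_{j-1})=(T_{i+2}\cdots T_j)\,W,\qquad W=U_{i+1}\cdots U_{j-1}.$$
For the same reason $T_{i+2}\cdots T_j$ commutes with $\rho(\sigma_i)$. Therefore
$$M(a_{ij}^{\pm1})=W^{-1}M(\sigma_i^{\pm1})\,W,$$
and all three factors are polynomial. The second claim follows from Lemma \ref{lem:braiding} and \eqref{eq:P}.
\end{proof}

Thus no exponent of $t$ in $N_p(\partial F)$ exceeds $(p-1)b_1(F)/2$, and the coefficient at this exponent is $P_F(0)$. Applying this to $F$ and $-F$ and using \eqref{eq:reverse} proves the genus bound \eqref{eq:genus}.

\subsection{The top term of a crossing}

\begin{lemma}\label{lem:two}
Let $S$ be the value at $u=0$ of the operator $M(\sigma_n^{\pm1})$ on $V^{\ot (n+1)}$. Put $r=0$ for the sign $+$ and $r=p-1$ for the sign $-$. Then, for every operator $Y$ on $V^{\ot n}$,
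$$\cl\bigl(S\,(Y\ot\id)\,S\bigr)=q^{2r}\,Y.$$
\end{lemma}

\begin{proof}
At $u=0$, the matrices $T$ and $u^{p-1}T^{-1}$ are the coordinate projections onto $e_0$ and $e_{p-1}$. By \eqref{eq:crossing}, the nonzero blocks $S_{ij}$ all lie in row $r$ for the sign $+$, and in column $r$ for the sign $-$. In both cases $S_{rr}$ is the only diagonal block that can be nonzero, so \eqref{eq:Markov} gives $q^{-2r}S_{rr}=\id$. Likewise $S_{ij}YS_{ji}=0$ unless $i=j=r$. Hence
\[\cl\bigl(S(Y\ot\id)S\bigr)=\sum_{i,j}q^{-2i}S_{ij}YS_{ji}=q^{-2r}S_{rr}YS_{rr}=q^{2r}Y.\qedhere\]
\end{proof}

\subsection{Plumbing and fibred links}

\begin{proposition}\label{prop:plumbing}
If $F^{\pm}$ is obtained by plumbing $A^{\pm}$ to a Seifert surface $F$, then
$$P_{F^+}(0)=P_F(0),\qquad P_{F^-}(0)=q^{-2}P_F(0).$$
\end{proposition}

\begin{proof}
Take $w_1,w_2,w_3$ from Lemma \ref{lem:braiding}. By Proposition \ref{prop:poly}, each $M(w_k)$ has a value $Y_k$ at $u=0$. By Lemma \ref{lem:two},
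$$\cl\bigl(M(w_1\sigma_n^{\pm1}w_2\sigma_n^{\pm1}w_3)\bigr)\big|_{u=0}=Y_1\,\cl\bigl(S(Y_2\ot\id)S\bigr)\,Y_3=q^{2r}\,Y_1Y_2Y_3.$$
Applying $\cl^{n-1}$ and \eqref{eq:P} gives $P_{F^\pm}(0)=q^{2r}P_F(0)$. Finally $q^{2(p-1)}=q^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:plumbing} and Theorem \ref{thm:NR}, plumbing a Hopf band to a fiber surface $F$ does not change $q^{2\lambda(\xi_F)}P_F(0)$. This number is $1$ for the disk, so by Theorem \ref{thm:GG} it is $1$ for every fiber surface. Put $b=b_1(F)=2g(L)+s-1$. Since $t^{(p-1)/2}=q^{1-p}x^{(p-1)/2}=-q\,x^{(p-1)/2}$, we obtain
$$N_p(L,x)=(-q)^{b-2\lambda(\xi_F)}\,x^{b(p-1)/2}+\text{lower powers of }x.$$
The same argument shows that $N_p(-L,x)$ has highest exponent $b(p-1)/2$. By \eqref{eq:reverse}, the lowest exponent of $N_p(L,x)$ is $-b(p-1)/2$. Its degree is therefore $b(p-1)$.
\end{proof}

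\section{Computations}\label{sec:computations}

The two examples below serve only as checks and are not used in the proof.

\subsection{The positive Hopf link}
By Lemma \ref{lem:R}, $R(e_0\ot e_j)=e_j\ot e_0$, and the coefficient of $e_0\ot e_j$ in $R(e_j\ot e_0)$ is $u^j$. So \eqref{eq:trace} gives
$$N_p\bigl(\widehat{\sigma_1^2}\bigr)=t^{(p-1)/2}\sum_{j=0}^{p-1}q^{-2j}t^{-j}.$$
This is the value recorded in \cite[Section 3.5]{LNV:fibred}.

\subsection{The knot $5_2$}
This non-fibred knot bounds the genus one surface $F=\Sigma(w)$ with $w=\sigma_2^2\sigma_1a_{13}$, and $M(a_{13})=U_2^{-1}\rho(\sigma_1)U_2$. At $u=0$ we have $R(e_i\ot e_j)=\qbin{i+j}{i}e_{i+j}\ot e_0$, read as zero if $i+j\geq p$. So in evaluating \eqref{eq:P} on $e_0$ only the vectors $e_0\ot e_j\ot e_0$ contribute, and the first index must stay zero throughout. The corresponding diagonal entry of $M(w)$ is then the diagonal entry of $U^{-1}$ at $e_0\ot e_j$. Inverting the triangular matrix $\tau U$ at $u=0$ shows that this is $(-1)^jq^{-j(j-1)}$. Hence
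$$P_F(0)=\sum_{j=0}^{p-1}(-1)^jq^{-j(j+1)}.$$
For $p=4$, the coefficient of $x^3$ in $N_4(5_2,x)$ is therefore $q^2P_F(0)=-2+2\sqrt{-1}$, in agreement with \cite[Table 1]{LNV:fibred}.

\end{document}
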